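\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\eps}{\varepsilon}

\title{On the Classification of Planar Monomials:\\
Fractional Exponents and Characteristic Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the classification of exceptional planar monomials from integer
exponents to all rational exponents, with an explicit bound on the size of the
field. We also classify the planar monomials on the fields of order $5^{2^k}$.
The tools are the Weil bound, fixed point ratios of primitive groups, and power
sums on the unit circle.
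\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and $q=p^n$. Hernando, McGuire and Monserrat \cite{HMM}
showed, for many integers $t$, that
\[
g_t(x,y)=\frac{(x+1)^t-x^t-(y+1)^t+y^t}{x-y}
\]
has an absolutely irreducible factor defined over $\F_p$. Such a factor prevents
$x^t$ from being planar on large fields. Their goal is the following statement,
whose table appears in Section 2.

\bigskip
\noindent\textbf{Conjecture PN1:} {\em If $x^t$ is planar on $\F_q$, then $t$ is
congruent modulo $q-1$ to a power of $p$ times an exponent from Table 1.}
\bigskip

Zieve \cite{Z} completed the analysis of $g_t$ and proved Conjecture PN1 for
$q\ge(t-1)^4$. In this paper we treat exponents outside that range, beginning
with those that are congruent to a fraction of small height.

For coprime integers $a>b\ge1$, not divisible by $p$, put
\[
R(z)=\frac{(z^a-1)^b}{(z^b-1)^a}.
\]
Write $R=U/V$ in lowest terms and define
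\[
g_{a,b}(x,y)=\frac{U(x)V(y)-U(y)V(x)}{x-y}\in\F_p[x,y].
\]
If $b=1$ then $R(1+1/x)=(x+1)^a-x^a$, so $g_{a,1}$ is $g_a$ in other
coordinates. Our results are as follows.

\begin{theo}\label{factor}
If $b\ge2$, then $g_{a,b}(x,y)$ has an absolutely irreducible factor defined
over $\F_p$, without exception.
\end{theo}

\begin{theo}\label{main}
Suppose that $x^t$ is planar on $\F_q$. Conjecture PN1 holds for $t$ in each of
the following cases.
\begin{itemize}
\item[(A)] There are coprime integers $A\ne0$ and $B\ge1$ with
\[
Bt\equiv A\pmod{q-1}\qquad\text{and}\qquad q\ge\bigl(|A|B(|A|+B)\bigr)^2 .
\]
In this case the rational number $A/B$ is itself an exponent from Table 1 times
$p^j$, for some $j\in\mathbb Z$.
\item[(B)] $p=5$, $q=Q^2$ and $t\equiv2\pmod{Q-1}$. In this case $t\equiv2$ or
$2Q\pmod{q-1}$.
\end{itemize}
\end{theo}

Taking $B=1$ in Case (A) gives Zieve's range, up to the constant. Case (A) also
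contains every fraction whose numerator and denominator are at most
$(q/4)^{1/6}$ in absolute value. It therefore applies to $q^{1/3-o(1)}$
exponents, in place of $q^{1/4}$. Case (B) has no restriction on size. It
supplies the prime $5$ that is missing from a theorem of Beierle and Beyne
\cite{BB}.

\begin{coro}\label{tower}
Let $p\ge5$ and $q=p^{2^k}$. Then $x^t$ is planar on $\F_q$ if and only if
$t\equiv2p^i\pmod{q-1}$ for some $i$.
\end{coro}

We do not prove Conjecture PN1 in full. It remains open.

The paper is organized as follows. Section 2 describes the problem and earlier
work, and Section 3 collects the results that we quote. Section 4 analyzes the
ramification of $R$. Section 5 proves Theorem \ref{factor} and Case (A).
Section 6 derives the identities needed for Case (B), and Section 7 solves them.

\section{Background and Motivation}

\subsection{PN and Planar Functions}

\begin{defn}
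A function $f:\F_q\to\F_q$ is \emph{planar}, or \emph{PN}, if
$x\mapsto f(x+c)-f(x)$ is a bijection for every $c\ne0$.
\end{defn}

Planarity of $x^t$ is unchanged when $t$ is multiplied by $p$ or altered by a
multiple of $q-1$, and it passes to subfields. Table 1 lists the known examples.

\begin{table}[!h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Characteristic & Exponent & Condition & Source\\
\hline\hline
odd & $p^i+1$, $i\ge0$ & $n/\gcd(i,n)$ odd & \cite{DO,CM}\\
\hline
$3$ & $(3^i+1)/2$ & $\gcd(i,2n)=1$ & \cite{CM}\\
\hline
\end{tabular}
\end{center}
\caption{The known planar exponents on $\F_{p^n}$}
\end{table}

We will use two standard facts.

\begin{lemma}\label{sidon}
Let $x^t$ be planar on $\F_q$, and put $\Gamma(x)=(x,x^t)$.
\begin{itemize}
\item[(i)] If $\Gamma(x_1)-\Gamma(x_2)=\Gamma(x_3)-\Gamma(x_4)$, then $x_1=x_2$
or $x_1=x_3$. Equivalently, $\Gamma(x)+\Gamma(x')$ determines the unordered pair
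$\{x,x'\}$.
\item[(ii)] $\gcd(t,q-1)=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) restates the definition. For (ii), the equation $(x+1)^t=x^t$ has
$\gcd(t,q-1)-1$ solutions in $\F_q$, and planarity requires exactly one.
\end{proof}

\subsection{Earlier work}

Conjectures PN2 and PN3 of \cite{HMM} concern a fixed integer $t$. Leducq
\cite{L} settled them for $t\equiv1\pmod p$, and Zieve \cite{Z} settled them in
general. Zieve's proof decomposes the polynomial $(x+1)^t-x^t$ and uses the
classification of exceptional polynomials of degree prime to $p$. For $b\ge2$
the function $R$ has several poles, so that classification does not apply. We
use fixed point ratios instead. This way of restricting monodromy groups goes
back to Guralnick and Thompson \cite{GT}.

Katz and Tiep \cite{KT} determine monodromy groups for families of exponential
sums such as $\sum\psi(z^a+sz^b)$. They relate the fourth moments of these sums
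to the components of intersections of Fermat surfaces, like the curve $X$ of
Section 5. This gives another approach to Theorem \ref{factor} when the
monodromy is large. Our proof does not use their results and covers all pairs
$(a,b)$ at once.

For arbitrary $t$, Conjecture PN1 is known for $n\le3$, and for $n=4$ when
$p\ge5$ \cite{J,C,BCV,CL}. Beierle and Beyne \cite{BB} proved it for $n=2^k$ and
$p\ge7$. They ascend through quadratic extensions, as suggested in \cite{CL},
and at each step they use the inequality in Theorem \ref{digits} below. We
follow the same tower. For the inductive step in characteristic $5$ we replace
the inequality by exact identities between power sums.

\section{Detailed Background Results}

\subsection{Background on planar exponents}

\begin{theo}[{\cite[Theorem 1.4]{Z}}]\label{zieve}
If $t$ is a positive integer with $p\nmid t$ and $q\ge(t-1)^4$, and $x^t$ is
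planar on $\F_q$, then $t$ is an exponent from Table 1.
\end{theo}

Let $s_p(e)$ be the sum of the base $p$ digits of $e$.

\begin{theo}[\cite{BB}]\label{digits}
Let $x^t$ be planar on $\F_q$. If $1\le e,e'\le q-1$ and $e'\equiv et\pmod{q-1}$,
then $s_p(e')-s_p(e)\le n(p-1)/2$.
\end{theo}

\subsection{Background on monodromy groups}

Let $\Omega$ be the set of roots of $R(z)=w$, where $w$ is transcendental. Let
$M$ and $G$ be the Galois groups of this equation over $\F_p(w)$ and over
$\Fbar(w)$. Then $G$ is transitive on $\Omega$ and normal in $M$, and $M/G$ is
generated by a Frobenius coset $\varphi G$.

The absolutely irreducible factors of $g_{a,b}$ correspond to the orbits of $G$
on ordered pairs of distinct roots. A factor is defined over $\F_p$ exactly when
its orbit is stable under $M$. The next lemma is classical; see \cite{FGS}.

\begin{lemma}\label{exc}
Suppose that no orbit of $G$ on pairs of distinct points of $\Omega$ is
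$M$-stable. Then the same holds for the action on any system of blocks for $M$.
\end{lemma}

\begin{proof}
On any finite $M$-set, the average number of fixed points of an element of
$\varphi G$ equals the number of $M$-stable $G$-orbits. This average is $1$ on
both $\Omega$ and $\Omega^2$. Hence every element of $\varphi G$ fixes exactly
one point of $\Omega$, and so it fixes at least one block. The average number of
fixed blocks is $1$, so every element of $\varphi G$ fixes exactly one block.
The diagonal is therefore the only stable orbit on pairs of blocks.
\end{proof}

The following theorem depends on the classification of finite simple groups.

\begin{theo}[{\cite[Corollary 2]{BG}}]\label{fpr}
Let $K$ be a finite primitive permutation group containing an element of prime
order $r$ that fixes more than a proportion $1/\sqrt{r+1}$ of the points. Then
$(A_m)^k\le K\le S_m\wr S_k$ for some $k\ge1$. Here $S_m$ acts on the subsets of
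some size $h<m/2$, and the wreath product has the product action.
\end{theo}

\begin{coro}\label{small}
Under the hypothesis of Lemma \ref{exc}, let $\overline\Omega$ be a system of at
least two blocks on which $M$ acts primitively. If $\sigma\in G$ moves at most
$|\Omega|/3$ points, then $\sigma$ acts trivially on $\overline\Omega$.
\end{coro}

\begin{proof}
The element $\sigma$ fixes at least $2/3$ of the blocks. Suppose it acts
nontrivially. Since $2/3>1/\sqrt3$, Theorem \ref{fpr} applies to the image $K$
of $M$ and a suitable power of $\sigma$. We have $m\ge5$, because for smaller
$m$ the action is affine, and then a nontrivial element fixes at most half of
the points.

Thus $(A_m)^k$ is the unique minimal normal subgroup of $K$, and it lies in the
image of $G$. Consider the pairs of $k$-tuples of subsets that are disjoint in
every coordinate. They form a single orbit of $(A_m)^k$, and this orbit is
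stable under $K$. This contradicts Lemma \ref{exc}.
\end{proof}

\section{Analysis of Ramification}

In this section $b\ge2$ and $a+b$ is odd. Write $a-b=p^i\ell$ with
$p\nmid\ell$, so that $\ell$ is odd. Let $\mu_e$ denote the group of $e$-th
roots of unity in $\Fbar$.

The function $R$ has degree $b(a-1)$. It has a zero of order $b$ at each point
of $\mu_a\setminus\{1\}$. It has a pole of order $a$ at each point of
$\mu_b\setminus\{1\}$, and a pole of order $a-b$ at $1$. Moreover
\begin{equation}\label{deriv}
R(1/z)=-R(z),\qquad
\frac{R'(z)}{R(z)}=\frac{ab\,z^{b-1}(1-z^\ell)^{p^i}}{(z^a-1)(z^b-1)} .
\end{equation}

\begin{lemma}\label{inertia}
Each of the following moves at most $a-1=|\Omega|/b$ points of $\Omega$:
\begin{itemize}
\item[(i)] an element of an inertia group over a point $w_0\ne0,\infty$;
\item[(ii)] an element of a wild inertia group over $0$ or $\infty$.
\end{itemize}
\end{lemma}

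\begin{proof}
The orbits of an inertia group have as lengths the ramification indices in the
fibre. The wild inertia group acts trivially on each orbit of length prime to
$p$. As $p\nmid ab$, only the pole at $1$ contributes to (ii), and its order is
$a-b$.

For (i), the points $0$ and $\infty$ have ramification index $b$ and lie over
$-1$ and $1$ respectively. By \eqref{deriv}, the other ramified points that are
neither zeros nor poles are the $\zeta\in\mu_\ell\setminus\{1\}$. Each has index
at most $p^i+1$. Since $R(\zeta^{-1})=-R(\zeta)$, at most $(\ell-1)/2$ of them
lie over $w_0$. The number of points moved is therefore at most
\[
b+(p^i+1)\frac{\ell-1}2\le b+p^i(\ell-1)\le a-1. \qedhere
\]
\end{proof}

\section{Case (A): Fractional Exponents}

\begin{proof}[Proof of Theorem \ref{factor}]
If $a+b$ is even, then $R(1/z)=R(z)$, and $xy-1$ divides $g_{a,b}$. Assume from
now on that $a+b$ is odd.

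Suppose that $b=2$. The poles $-1$ and $1$ are rational and have the coprime
orders $a$ and $a-2$. The completions of $\F_p(z)$ at these points are totally
ramified extensions of $\F_p((1/w))$ of coprime degrees. Their tensor product is
therefore a field with residue field $\F_p$. It gives a rational place, with
$x=-1$ and $y=1$, on an $\F_p$-irreducible component of $R(x)=R(y)$. This
component is not the diagonal. It is absolutely irreducible because it has a
rational place.

Now let $b\ge3$, and suppose that the theorem fails. Then the hypothesis of
Lemma \ref{exc} holds. Choose a system $\overline\Omega$ of $e>1$ blocks on
which $M$ acts primitively, allowing blocks of size one. It corresponds to a
field $L$ with
\[
\Fbar(w)\subset L\subseteq\Fbar(z),\qquad [L:\Fbar(w)]=e.
\]
By Lemma \ref{inertia} and Corollary \ref{small}, the extension $L/\Fbar(w)$ is
unramified outside $\{0,\infty\}$ and tame at these two points. Hence
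$L=\Fbar(w^{1/e})$, and $R$ is an $e$-th power in $\Fbar(z)$. But $R$ has a zero
of order $b$ and a pole of order $a$, and $\gcd(a,b)=1$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Case (A)]
After multiplying $t$ by a power of $p$, we may assume that $p\nmid AB$. Any
common divisor of $B$ and $q-1$ divides $A$, so $\gcd(B,q-1)=1$. By Lemma
\ref{sidon}, $A$ is even.

Suppose first that $A<0$. Theorem \ref{digits} with $e=B$ and $e'=q-1-|A|$ gives
\[
s_p(|A|)+s_p(B)\ge n(p-1)/2 .
\]
If an integer $e$ has digits $e_j$, then
$e+1\ge\prod(e_j+1)\ge p^{s_p(e)/(p-1)}$. Hence
\[
\sqrt q\le(|A|+1)(B+1)\le|A|B(|A|+B)\le\sqrt q .
\]
Equality throughout is impossible, because $|A|B(|A|+B)$ is even and $q$ is odd.

So $A>0$. If $B=1$, Theorem \ref{zieve} gives the result. Suppose that $B>1$,
and write $\{A,B\}=\{a,b\}$ with $a>b\ge2$. Let $C$ be the smooth projective
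model of the factor given by Theorem \ref{factor}. We will find a rational point
of $C$ that contradicts planarity.

On $C$, the functions $\alpha=(x^a-1)/(y^a-1)$ and $\beta=(x^b-1)/(y^b-1)$
satisfy $\alpha^b=\beta^a$. Choose integers $r,s$ with $ra+sb=1$ and put
$\lambda=\alpha^r\beta^s$. Then $\lambda^a=\alpha$ and $\lambda^b=\beta$. Thus
$(x:1:\lambda y:\lambda)$ maps $C$ birationally onto a component of
\[
X:\qquad z_1^a-z_2^a=z_3^a-z_4^a,\qquad z_1^b-z_2^b=z_3^b-z_4^b
\]
in $\mathbb P^3$. The Jacobian matrix of these equations drops rank only where
all nonzero coordinates have the same $(a-b)$-th power. There are finitely many
such points, so $X$ is a reduced complete intersection curve. The genus $g$ of
$C$ is at most the arithmetic genus of $X$, that is,
\[
2g\le ab(a+b-4)+2 .
\]
Since $\sqrt q\ge ab(a+b)$, the Weil bound gives
\[
\#C(\F_q)\ge q+1-2g\sqrt q>(4ab-2)\sqrt q>2ab(a+b+1).
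\]

Each of $x$ and $y$ has degree less than $ab$ on $C$. So there are at most
$2ab(a+b+1)$ points where $x=y$, or where $x$ or $y$ lies in
$\mu_a\cup\mu_b\cup\{\infty\}$. Take a rational point outside this set. There
$\lambda$ is finite and nonzero. Since $\Gamma(z^B)=(z^B,z^A)$ for all
$z\in\F_q$, we obtain
\[
\Gamma(x^B)-\Gamma(1)=\Gamma((\lambda y)^B)-\Gamma(\lambda^B),\qquad x^B\ne1 .
\]
Lemma \ref{sidon} gives $x^B=(\lambda y)^B$, and then $\lambda^B=1$. The map
$z\mapsto z^B$ permutes $\F_q$, so $\lambda=1$ and $x=y$. This contradicts the
choice of the point.
\end{proof}

\section{Case (B): Power Sums on the Unit Circle}

From now on $p=5$, $q=Q^2$, $t\equiv2\pmod{Q-1}$, and $x^t$ is planar on $\F_q$.
Put $H=(Q+1)/2$, which is odd. Let $\mu=\mu_{2H}$ and $\bar x=x^Q$.

Write $t=Q+1-D(Q-1)$, so that $x^t=x\bar x(x/\bar x)^D$ for $x\ne0$. We must
show that $D\equiv\pm1\pmod{2H}$. Since $t\equiv2D\pmod{2H}$, Lemma \ref{sidon}
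gives $\gcd(D,H)=1$. Replacing $t$ by $Qt$ changes the sign of $D$. We may
therefore assume that
\[
uD\equiv1\pmod H\qquad\text{for an odd integer $u$ with $0<u<H$.}
\]

For $\eps=\pm1$ and $k\ge1$ define
\[
S_k^\eps(D)=\sum_{\zeta\in\mu}
\left(\frac{\zeta+\zeta^{-1}+2\eps}{\zeta^D+\eps\zeta^{-D}}\right)^k .
\]
In all such sums we omit the terms whose denominator is zero.

\begin{lemma}\label{same}
$S_k^\eps(D)=S_k^\eps(1)$ for all $k$ and $\eps$.
\end{lemma}

\begin{proof}
We claim that the multiset of vectors $\Gamma(x)+\eps\Gamma(\bar x)$, for
$x\in\F_q^*$, is the same as for the planar function $x^2$. The two functions
agree on $\F_Q$, so we only need to consider $x\notin\F_Q$.

Let $\eps=-1$ and $T=\{c\in\F_q:\bar c=-c\}$. By Lemma \ref{sidon}, the $Q^2-Q$
vectors in question are distinct. Hence they fill $(T\setminus\{0\})\times T$.

Let $\eps=1$. There are $Q(Q+1)/2$ unordered pairs from $\F_Q$, with repetition
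allowed, and $Q(Q-1)/2$ pairs $\{x,\bar x\}$ with $x\notin\F_Q$. By Lemma
\ref{sidon}, the map $\{x,x'\}\mapsto\Gamma(x)+\Gamma(x')$ sends these $Q^2$
pairs bijectively onto $\F_Q^2$. The image of the pairs of the first kind is the
same as for $x^2$, and so is its complement. This proves the claim.

Now sum $(v_1^2/v_2)^k$ over the vectors $(v_1,v_2)$ of the multiset with
$v_2\ne0$. Put $\zeta=x/\bar x$. Each $\zeta\in\mu$ arises $Q-1$ times, so the
sum equals $-S_k^\eps(D)$.
\end{proof}

For an integer $Y$, exactly two integers $y\in[0,2H)$ are congruent to $Y$
modulo $H$. One is even and one is odd. Let $E_k(Y)$ and $O_k(Y)$ be the
respective values of $\binom yk$ in $\F_5$, and put $\Delta_k=E_k-O_k$.

\begin{lemma}\label{basic}
Let $0<k<Q-1$ and $m\in\mathbb Z$. The sum
$\sum_{z\in\mu}z^m(z+\eps z^{-1})^{-k}$ is zero if $m+k$ is odd. Otherwise it
equals
\[
\eps(-\eps)^k\bigl(E_k(Y)-\eps\,O_k(Y)\bigr),\qquad Y=\frac{m+k}2-1 .
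\]
\end{lemma}

\begin{proof}
For $z\in\mu$ we have $(z+\eps z^{-1})^Q=\eps(z+\eps z^{-1})$. So we may replace
$(z+\eps z^{-1})^{-k}$ by $\eps(z+\eps z^{-1})^{Q-1-k}$, which vanishes at the
omitted points. In $\F_5$ we have $\binom{Q-1-k}{j}=(-1)^j\binom{k+j}k$ for
$0\le j\le Q-1-k$, and $\binom Qk=0$. Hence
\[
z^m(z+\eps z^{-1})^{Q-1-k}=\sum_{y=0}^{Q}\binom yk(-\eps)^{y-k}z^{m+k-2-2y}.
\]
Now sum over $z$, and note that $|\mu|=1$ in $\F_5$.
\end{proof}

Write
\[
(\zeta+\zeta^{-1}+2)^k=c_0+\sum_{e>0}c_e(\zeta^e+\zeta^{-e}),
\qquad Y_e=\frac{eu+k}2-1 .
\]

\begin{coro}\label{tests}
Let $0<k<Q-1$, and let $e$ run over the positive integers with
$e\equiv k\pmod2$.
\begin{itemize}
\item[(i)] If $k$ is even, then $\sum_ec_eE_k(Y_e)$ and $\sum_ec_eO_k(Y_e)$ take
the same values as they do for $u=1$.
\item[(ii)] If $k$ and $D$ are odd, the same holds for
$\sum_ec_e\Delta_k(Y_e)$.
\end{itemize}
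\end{coro}

\begin{proof}
Substitute $\zeta=z^u$ in Lemma \ref{same}. This permutes $\mu$. We have
$\zeta^D=z$ if $D$ is odd, and $\zeta^D=z^{1+H}=\pm z$ if $D$ is even. Expand
the numerator and apply Lemma \ref{basic}. The symmetry $z\mapsto z^{-1}$ shows
that $e$ and $-e$ contribute equally.

For (i), use both signs $\eps$. The coefficients with $e$ even do not depend on
$\eps$. For (ii), use $\eps=1$.
\end{proof}

\section{Case (B): Analysis of the Digits}

We evaluate binomial coefficients by Lucas's theorem. Fractions with denominator
$2$ or $4$ are read modulo the relevant power of $5$. In particular
$H\equiv\frac12\pmod Q$.

\begin{lemma}\label{twenty}
$D$ is odd and $u\equiv1\pmod{20}$.
\end{lemma}

\begin{proof}
Corollary \ref{tests} with $k=2$ gives $\binom u2=0$ and
$\binom{u+H}2=\binom{1+H}2$ in $\F_5$. The first equation says that $u\equiv0$
or $1\pmod5$. The second excludes $u\equiv0$.

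Suppose that $D$ is even, and take $k=3$. Then $c_0=c_1=0$ and $c_2=c_3=1$. The
substitution $\zeta=z^u$ now introduces a factor $z^H$, and Lemma \ref{basic}
gives
\[
S_3^+(D)=-2\Delta_3(Y),\quad Y=u+\frac{H+1}2,\qquad S_3^+(1)=-2\Delta_3(2)=0 .
\]
Here $0<Y<2H$, and $Y,\ Y+H,\ Y-H$ are congruent to $3,1,0$ modulo $5$. So
$\Delta_3(Y)=\pm1$, contrary to Lemma \ref{same}. Hence $D$ is odd.

Finally take $k=1$ and $Y=(u-1)/2$. As $5\mid Y$, we have
$\Delta_1(Y)=-(-1)^YH$. By Corollary \ref{tests} this equals $\Delta_1(0)$, so
$Y$ is even.
\end{proof}

Assume for a contradiction that $u>1$. Let $P\ge5$ be a power of $5$ dividing
$u-1$. Then $4P<u<H$, so $5P$ divides $Q$ and $P+2<Q-1$.

We say that an integer $y$ has \emph{type} $(r,s)$ if $y\equiv r+sP\pmod{5P}$.
Its units digit is then congruent to $r$ modulo $5$. Its digit in position $P$
is congruent to
\begin{equation}\label{rule}
\begin{cases}
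s&\text{if $r\in\mathbb Z$ and $0\le r<P$,}\\
s-1&\text{if $r\in\mathbb Z$ and $-P\le r<0$,}\\
s-\frac12&\text{if $r\in\frac12+\mathbb Z$ and $-P/2\le r<P/2$.}
\end{cases}
\end{equation}

\begin{lemma}\label{shape}
Let $P$ be the largest power of $5$ dividing $u-1$. There is $j\in\{1,2\}$ such
that
\[
u\equiv1+2jP\pmod{5P}\qquad\text{and}\qquad
\left|\frac{P(u+1)}2-2jH\right|\le\frac{u-1}2 .
\]
\end{lemma}

\begin{proof}
For the moment let $P$ be any power of $5$ dividing $u-1$, and put
\[
Y(P)=P+\frac{P+1}2(u-1).
\]
Then $Y(1)=u<H$ and $Y(5P)\le5Y(P)$.

Suppose that $P\ge5$ and $Y=Y(P)<5H$. Write $u\equiv1+cP\pmod{5P}$, and take
$k=P+1$. The even $e>0$ with $c_e\ne0$ are $P\pm1$, both with $c_e=1$. The
corresponding values of $Y_e$ are $Y$ and $Y'=Y-u>0$. Here $Y$ is odd of type
$(0,1+c/2)$, and $Y'$ is even of type $(-1,1-c/2)$. Put
\[
i=\left\lfloor\frac Y{2H}\right\rfloor,\qquad
j=\left\lfloor\frac{Y+H}{2H}\right\rfloor,
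\]
and define $i',j'$ from $Y'$ in the same way. These four integers lie in
$\{0,1,2\}$. The representatives of $Y$ in $[0,2H)$ are $Y-2iH$ and $Y+H-2jH$,
and similarly for $Y'$. Since $\binom yk$ is the product of the two digits
described in \eqref{rule}, we find
\begin{align*}
O_k(Y)&=-\tfrac12ic, & E_k(Y)&=\tfrac12(\tfrac12-j)(1+c),\\
E_k(Y')&=\tfrac12(1+i')c, & O_k(Y')&=-\tfrac12(\tfrac12+j')(1-c).
\end{align*}
For $u=1$ the same formulas hold with $c=i=j=i'=j'=0$. Corollary \ref{tests}
therefore gives, in $\F_5$,
\begin{equation}\label{two}
c\,(\tfrac12+j'-i)=j',\qquad c\,(\tfrac32+i'-j)=j .
\end{equation}

If $c=0$ then $j=0$. So $Y(P)<H$, and hence $Y(5P)<5H$. By induction, the bound
$Y<5H$ and the equations \eqref{two} hold for the largest power $P$, where
$c\ne0$. Fix this $P$. Subtracting the two equations gives
\[
c\,\bigl(1-(j-i)-(j'-i')\bigr)=j-j' .
\]
Put $m=\lfloor Y/H\rfloor$ and $m'=\lfloor Y'/H\rfloor$. Then $j-i$ and $j'-i'$
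are the remainders of $m$ and $m'$ modulo $2$, and $m-m'\in\{0,1\}$.

If $m=m'$, the equation reads $\pm c=0$, which is false. So $m=m'+1$, the left
side vanishes, and $j=j'$. This forces $m=2j$ and $m'=2j-1$. Now \eqref{two}
gives $c=2j$, and $Y'<2jH\le Y$ is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Case (B)]
Take $P$ and $j$ from Lemma \ref{shape}, and apply Corollary \ref{tests}(ii)
with $k=P+2$. The odd $e>0$ with $c_e\ne0$ are $P+2,\ P-2,\ P,\ 1$, and their
coefficients are $1,1,1,3$. Put $Z=P(u+1)/2-2jH$. Modulo $H$, the corresponding
values of $Y_e$ are
\[
Z+u,\qquad Z-u,\qquad Z,\qquad (u+P)/2 .
\]
We have $|Z|<u/2$, and $Z$ has type $(-j,1)$. Both $Z$ and $(u+P)/2$ are odd,
because $u\equiv P\equiv1\pmod4$.

If $P\ge25$, then $(P-1)(u+1)<8H$ by Lemma \ref{shape}, so $u<H/3$. Hence
$0<Z+u<H$ and $-H<Z-u<0$. The representatives in $[0,2H)$ then have the types
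shown in Table 2.

\begin{table}[!h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & & & \multicolumn{2}{c|}{$\Delta_k(Y_e)$}\\
$e$ & even representative & odd representative & $j=1$ & $j=2$\\
\hline\hline
$P+2$ & $(1-j,\,1+2j)$ & $(\frac32-j,\,1+2j)$ & $0$ & $2$\\
\hline
$P-2$ & $(-j,\,1-2j)$ & $(-\frac12-j,\,1-2j)$ & $3$ & $3$\\
\hline
$P$ & $(\frac12-j,\,1)$ & $(-j,\,1)$ or $(1-j,\,1)$ & $3$ & $0$\\
\hline
$1$ & $(1,\,\frac12+j)$ & $(\frac12,\,\frac12+j)$ & $2$ & $4$\\
\hline
\end{tabular}
\end{center}
\caption{Types and values for $k=P+2$}
\end{table}

If $P=5$, then $2jH\le3u+2<3H$, so $j=1$. Also $Z-u+H=(3u+5)/2-H>0$. The table
remains valid, except that the odd representative in the first row may be
$Z+u-H$, of type $(-\frac12,3)$. Like the listed type $(\frac12,3)$, this has
digit $0$ in position $P$, so the value of $\Delta_k$ is unchanged.

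The last two columns of the table follow from \eqref{rule}. Indeed $\binom yk$
equals $\binom{y_0}2y_1$, where $y_0$ and $y_1$ are the digits of $y$ in
positions $1$ and $P$. For both values of $j$ we obtain
\[
\sum_ec_e\Delta_k(Y_e)=2\quad\text{in }\F_5 .
\]
For $u=1$ the four arguments are $P+1,\ P-1,\ P,\ (P+1)/2$. The values of
$\Delta_k$ are then $2,2,4,0$, and the sum is $3$. This contradicts Corollary
\ref{tests}.

Hence $u=1$. Since $D$ is odd, $D\equiv1\pmod{2H}$, and so
$t\equiv2\pmod{q-1}$. As we may have replaced $t$ by $Qt$, Case (B) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
The exponents $2p^i$ are planar, and the converse for $p\ge7$ is proved in
\cite{BB}. Let $p=5$, and use induction on $k$. For $k=0$, Lemma \ref{sidon}
gives $t\equiv2\pmod4$. For $k\ge1$, the function $x^t$ is planar on the
subfield of order $Q=\sqrt q$. By induction, we may multiply $t$ by a power of
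$5$ so that $t\equiv2\pmod{Q-1}$. Case (B) now applies.
\end{proof}

\begin{remark}
Both arguments have limits. Case (A) does not cover families such as
$t=a+b\,p^{(n+1)/2}$ with $a$ and $b$ fixed, where the curve $g_{a,b}$ must be
replaced by a surface. Case (B) does not cover exponents whose restriction to
$\F_Q$ is $x^{p^i+1}$ rather than $x^2$, because a second unknown then enters
the power sums.
\end{remark}

\end{document}
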